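# Real poles of the Clarkson–McLeod solutions of Painlevé IV, and uniform asymptotics at the critical parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia, Xu and Zhao described the Clarkson–McLeod solutions $q(x;\alpha,\kappa)$ as $x\to-\infty$ for fixed real $\kappa$. We strengthen their theorem in two ways. First, we prove the conjecture that $q$ has no real poles when $\alpha>-\frac12$ and $0<\kappa\le\kappa^*$, and we count the real poles exactly when $\alpha<-\frac12$. Second, we obtain asymptotics that are uniform as $\kappa$ crosses either critical value $0$ or $\kappa^*$, also for complex parameters. This includes the constant in the large gap asymptotics of the parabolic cylinder determinant at $\kappa=\kappa^*$.

## 1. Known and new results

Consider
$$q''=\frac{(q')^2}{2q}+\frac32q^3+4xq^2+2(x^2-2\alpha)q.\tag{1}$$
For real $\alpha$ and $\kappa\ne0$ there is a unique solution with $q\sim\kappa D_{\alpha-1/2}^2(\sqrt2x)$ as $x\to+\infty$ [3, 8, 19]. Put
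$$\nu=\alpha+\tfrac12,\qquad \kappa^*=\frac1{\sqrt\pi\,\Gamma(\nu)},\qquad t=\frac{\kappa}{\kappa^*}\quad(\text{when }\kappa^*\neq0).$$

### Previous results

The best previous description that I know is Theorem 1.1 of Xia, Xu and Zhao [19]. For fixed real $\nu\notin\mathbb Z$ and fixed $t$, it gives the following as $x\to-\infty$.

* **(I)** If $0<t<1$, then $q=-\frac23x+O(1)$, with an explicit oscillatory term. This case goes back to [1, 8, 17].
* **(II)** If $t=1$, then $q=-2x+O(1/x)$.
* **(III)** If $t\notin[0,1]$, then $q=-\frac23x+\frac{2x}{2\cos\Theta+1}+O(1/x)$ away from the singularities, with an explicit phase $\Theta\sim x^2/\sqrt3$. There are infinitely many real poles [18]. The same holds for $\nu\in\{0,-1,\dots\}$ and every real $\kappa\ne0$.

For $\nu\in\mathbb N=\{1,2,\dots\}$ the solutions are classical [3].

This leaves two problems. Statements (I) and (II) do not say whether the solution is finite between $+\infty$ and $-\infty$. The absence of real poles for $\nu>0$ was suggested by the computations of Bassom, Clarkson and Hicks [2], and is recorded as unproved in [19, Remark 1.5]. Also, (I)–(III) are not uniform in $t$ near $0$ or $1$. Transition asymptotics are known for Painlevé II [5] and for the sinh-Gordon Painlevé III equation [13]. I know of none for this family.

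### New results

**Theorem 1.** *Let $\nu\in\mathbb R\setminus\mathbb Z$ and $0<t\le1$.*

*(a) If $\nu>0$, then $q$ has no real poles. It is strictly positive if $t=1$. It has exactly $\lfloor\nu\rfloor$ distinct real zeros, all double, if $t<1$.*

*(b) If $\nu<0$, then $q$ has exactly $\lceil-\nu\rceil$ real poles. Their residues alternate between $-1$ and $+1$, and the leftmost residue is $-1$.*

*For arbitrary real $\alpha$ and $\kappa\neq0$, the solution is pole-free on $\mathbb R$ if and only if either $\alpha>-\frac12$ and $0<\kappa\le\kappa^*$, or $\alpha+\frac12\in\mathbb N$ and $\kappa<0$.*

To state the second result, set
$$\varphi_\mu(y)=2^{-\mu/2}D_\mu(\sqrt2y),\qquad c_\mu=\frac{2^\mu}{\sqrt\pi\,\Gamma(\mu+1)},$$
$$K_\mu(y,y')=c_{\mu-1}\frac{\varphi_\mu(y)\varphi_{\mu-1}(y')-\varphi_{\mu-1}(y)\varphi_\mu(y')}{y-y'},\qquad F_\mu(x,t)=\det(I-tK_\mu)_{L^2(x+\mathbb R_+)}.$$
Then $F_\nu$ is the determinant of [19, Theorem 1.6]. We show in §2 that
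$$q=\partial_x\log\frac{F_\nu(x,t)}{F_{\nu-1}(x,t)}.\tag{2}$$
For complex $\nu,t$ we take (2) as the definition of $q$. It still solves (1).

Write $X=-x$, let $G$ be the Barnes function, and put
$$E^0_\mu=1,\qquad E^1_\mu=(2\pi)^{-\mu/2}G(1+\mu)(2X^2)^{-\mu^2/2}e^{-\mu X^2},$$
$$\eta^0_j(\mu)=t\,\frac{\sqrt\pi\,(j!)^2\,2^{-\mu-3j-1}}{\Gamma(\mu+j+1)\Gamma(-\mu-j)^2}\,X^{-2\mu-6j-3}e^{X^2},$$
$$\eta^1_j(\mu)=(1-t)\,\frac{\sqrt\pi\,j!\,2^{2\mu-3j-1}}{\Gamma(\mu-j)^2}\,X^{4\mu-6j-3}e^{X^2}.$$

**Theorem 2.** *Fix $\nu\in\mathbb C\setminus\mathbb Z$, $\epsilon\in\{0,1\}$ and $M>0$, and then fix a sufficiently large integer $J$. As $\operatorname{Re}X\to+\infty$ with $|\operatorname{Im}X|\le1$, uniformly for complex $t$ with*
$$|t-\epsilon|\le|X^Me^{-X^2}|,\tag{3}$$
*we have*
$$\frac{F_\nu(-X,t)}{E_\nu^\epsilon}=\prod_{j=0}^{J-1}\bigl(1+\eta_j^\epsilon(\nu)\bigr)+O\Bigl(X^{-2}\prod_{j=0}^{J-1}\bigl(1+|\eta_j^\epsilon(\nu)|\bigr)\Bigr).\tag{4}$$
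*Moreover, as long as the denominators stay bounded away from zero,*
$$q(-X)=2X\Bigl[\epsilon+\sum_{j=0}^{J-1}\Bigl(\frac1{1+\eta_j^\epsilon(\nu)}-\frac1{1+\eta^\epsilon_j(\nu-1)}\Bigr)\Bigr]+O(X^{-1}).\tag{5}$$

Statement (II) is the special case $t=\epsilon=1$, with $\nu$ and $X$ real. In general, (5) describes successive switches between $q\approx-2x$ and $q\approx0$. Since $M$ is arbitrary, it covers any fixed number of switches. The range between the windows (3) and fixed $t\neq0,1$ is not treated here.

At $t=1$, (4) becomes the large gap formula
$$F_\nu(x,1)=(2\pi)^{-\nu/2}G(1+\nu)(2x^2)^{-\nu^2/2}e^{-\nu x^2}\bigl(1+O(x^{-2})\bigr).\tag{6}$$

The two theorems also locate the poles that appear when $\kappa$ leaves $[0,\kappa^*]$.

**Corollary 3.** *Let $\nu>0$, $\nu\notin\mathbb Z$, and fix $j\ge0$. Let $t\uparrow0$ with $\epsilon=0$, or $t\downarrow1$ with $\epsilon=1$. The $(j+1)$-th largest real pole of residue $+1$ lies at $-X+O(X^{-3})$, where $X$ is the large positive root of $\eta_j^\epsilon(\nu)=-1$. The same holds for residue $-1$, with $\eta_j^\epsilon(\nu-1)$. In particular, as $t\downarrow1$ the largest real pole $x_*<0$ satisfies*
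$$x_*^2=L-\bigl(2\alpha-\tfrac12\bigr)\log L-\log\frac{4^\alpha\sqrt\pi}{\Gamma(\alpha+\frac12)^2}+O\Bigl(\frac{\log L}{L}\Bigr),\qquad L=\log\frac1{t-1}.$$

### Method

Excluding poles through the spectrum of an integral operator is a familiar idea for Painlevé II; see Bertola [4]. There the operator is a restriction of a projection. Here, for $\nu\notin\mathbb Z$, the functions $\varphi_\nu$ grow like $e^{y^2/2}$ at $-\infty$, and no such norm bound holds. The substitute is a signed Parseval identity (Proposition 7).

Theorem 2 follows from one Riemann–Hilbert analysis at $t=1$ and a reduction to finite rank. From (I) we use only the leading term, to count zeros. We use (III) only in the last sentence of Theorem 1.

## 2. The determinant formula

We use the bilinear pairing $\langle f,g\rangle=\int fg$ over $x+\mathbb R_+$, and write $(f\otimes g)h=\langle g,h\rangle f$. Standard special function formulas are taken from [14, Chapters 5, 12, 13]. In particular,
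$$\varphi_\mu'=-y\varphi_\mu+\mu\varphi_{\mu-1}=y\varphi_\mu-2\varphi_{\mu+1},\tag{7}$$
and $\varphi_\mu=y^\mu e^{-y^2/2}(1+O(y^{-2}))$ in closed subsectors of $|\arg y|<3\pi/4$. Since $c_{\mu-1}=\mu c_\mu/2$, the three-term recurrence contained in (7) gives
$$K_{\mu+1}=K_\mu+c_\mu\,\varphi_\mu\otimes\varphi_\mu.\tag{8}$$

**Lemma 4.** *Put $[f]=\max_{0\le i\le2}\sup_{\lambda\ge0}(1+\lambda)^2|f^{(i)}(x+\lambda)|$. The operator with kernel $\mathcal L(y,y')=\frac{f(y)g(y')-g(y)f(y')}{y-y'}$ has trace norm at most $C[f][g]$, where $C$ is an absolute constant.*

*Proof.* Write $y=x+\lambda$ and $y'=x+\lambda'$. Then
$$|\mathcal L|+|\partial_y\mathcal L|\le C[f][g](1+\lambda)^{-2}(1+\lambda')^{-2}.$$
This is immediate for $|\lambda-\lambda'|\ge1$ and follows from Taylor's formula otherwise. So $\mathcal L:L^2(\mathbb R_+)\to H^1(n,n+1)$ has Hilbert–Schmidt norm at most $C[f][g](1+n)^{-2}$. The embedding $H^1(n,n+1)\to L^2(n,n+1)$ is Hilbert–Schmidt. Compose and sum over $n\geq0$. ∎

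Hence $F_\mu(x,t)$ is entire in all three variables and tends to $1$ as $x\to+\infty$.

We now follow the method of Tracy and Widom [16]. Assume $k:=tc_{\nu-1}\ne0$. Where $F_\nu\ne0$, define
$$f=\varphi_\nu,\quad g=k\varphi_{\nu-1},\quad \rho=(I-tK_\nu)^{-1}=I+R,\quad Q=\rho f,\quad P=\rho g,$$
$$u=\frac{\nu}{2k}-\langle f,Q\rangle,\qquad v=\langle f,P\rangle=\langle g,Q\rangle,\qquad w=k+\langle g,P\rangle,$$
$$a=Q(x),\qquad b=P(x),\qquad r=ab,\qquad \sigma=\partial_x\log F_\nu.$$
We add the subscript $\nu$ when needed. The rank-one identity (8) gives
$$\frac{F_{\nu-1}}{F_\nu}=\frac wk,\qquad \frac{F_{\nu+1}}{F_\nu}=tc_\nu u,\qquad P_\nu=w_\nu Q_{\nu-1},\qquad R_{\nu+1}=R_\nu+\frac{Q_\nu\otimes Q_\nu}{u_\nu}.\tag{9}$$

**Proposition 5.** *Formula (2) holds. The zeros of $F_\nu(\cdot,t)$ are simple and are exactly the poles of $q$ of residue $+1$. The zeros of $F_{\nu-1}(\cdot,t)$ are exactly the poles of residue $-1$.*

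*Proof.* By (7), $f'=-yf+(\nu/k)g$ and $g'=yg-2kf$. Therefore
$$(\partial_y+\partial_{y'})\,tK_\nu=-f\otimes g-g\otimes f.$$
Translate the ray to $\mathbb R_+$ and differentiate in $x$. This gives $\sigma=2v$ and
$$(\partial_x+\partial_y)Q=\rho f'-vQ-\langle f,Q\rangle P,\qquad(\partial_x+\partial_y)P=\rho g'-\langle g,P\rangle Q-vP.$$
The commutator of $\rho$ with multiplication by $y$ is $y\rho-\rho y=Q\otimes P-P\otimes Q$. Thus
$$R(y,y')=\frac{Q(y)P(y')-P(y)Q(y')}{y-y'},\tag{10}$$
$$\rho(yf)=yQ-vQ+\langle f,Q\rangle P,\qquad \rho(yg)=yP-\langle g,P\rangle Q+vP.$$
Moving the endpoint with $y$ fixed gives $\partial_xQ(y)=-R(y,x)a$ and $\partial_xP(y)=-R(y,x)b$. Combining these formulas,
$$a'=-xa+2ub,\quad b'=xb-2wa,\quad u'=a^2,\quad w'=-b^2,\quad \sigma'=-2r.\tag{11}$$
It follows that
$$r'=2ub^2-2wa^2,\qquad r+2uw=\nu,\qquad \sigma=2ub^2+2wa^2-2xr.\tag{12}$$
For the last two identities, compare derivatives and limits at $+\infty$.

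The right side of (2) is $q:=-w'/w=b^2/w$. By (11) and (12),
$$q'=q^2+2xq-4r,\qquad r'=(\nu-r)q-\frac{2r^2}{q}=\sigma+2xr-\frac{4r^2}{q}.\tag{13}$$
Eliminating $r$ gives (1). As $x\to+\infty$, the Neumann series for $\rho$ gives
$$q=k\varphi_{\nu-1}^2(x)\bigl(1+O(x^Ce^{-x^2})\bigr).$$
Since $k\varphi_{\nu-1}^2(x)=\kappa D^2_{\nu-1}(\sqrt2x)$, this is the Clarkson–McLeod solution.

Balancing leading terms in (1) shows that the zeros of $q$ are double and its poles are simple with residue $\pm1$. At any point, let $\varrho\in\{0,\pm1\}$ be the residue of $q$. Compare double poles in $\sigma'=\frac12(q'-q^2-2xq)$. This shows that $F_\nu$ vanishes there to order $(\varrho^2+\varrho)/2$. By (2), $F_{\nu-1}$ vanishes to order $(\varrho^2-\varrho)/2$. ∎

For real $\mu\notin\mathbb Z$ and real $t\neq0$, let $n_\mu(t)$ be the number of real zeros of $F_\mu(\cdot,t)$.

**Lemma 6.** *$n_\mu(t)$ is the supremum of the dimensions of spaces of real, compactly supported $h\in L^2(\mathbb R)$ on which $\|h\|^2-t\langle h,K_\mu h\rangle$ is negative definite. In particular, $n_\mu(t)$ is nondecreasing for $t>0$.*

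*Proof.* Let $\lambda_1(x)\ge\lambda_2(x)\ge\cdots$ be the positive eigenvalues of $tK_\mu$ on $L^2(x,\infty)$, padded with zeros. They are locally Lipschitz in $x$ and tend to $0$ at $+\infty$. They are nonincreasing by the min-max principle.

We have $F_\mu(x,t)=0$ exactly when some $\lambda_j(x)=1$. Each $\lambda_j$ takes the value $1$ at most once, because the zeros of $F_\mu$ are isolated. No two take it at the same point, because the zeros are simple. So $n_\mu(t)$ is the number of $\lambda_j$ that eventually exceed $1$ as $x\to-\infty$. The min-max principle finishes the proof. ∎

## 3. A signed Parseval identity

**Proposition 7.** *For real $\nu$ and real, compactly supported $h\in L^2(\mathbb R)$,*
$$\|h\|^2-\langle h,K_\nu h\rangle=\sum_{j=0}^\infty c_{\nu+j}\langle h,\varphi_{\nu+j}\rangle^2.\tag{14}$$

*Proof.* By (8), it suffices to show that $\langle h,K_\mu h\rangle\to\|h\|^2$ as $\mu\to+\infty$. Put $\omega=\sqrt{2\mu}$ and
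$$Z=\sqrt{\omega/2}\,\bigl(\sqrt{c_{\mu-1}}\,\varphi_{\mu-1}+i\sqrt{c_\mu}\,\varphi_\mu\bigr).$$
On the real line, the definition of $K_\mu$ and (7) give
$$K_\mu(y,y')=\frac{\operatorname{Im}\bigl(Z(y)\overline{Z(y')}\bigr)}{y-y'},\qquad Z'=i\omega Z+y\bar Z.$$
From $\varphi_\mu(0)=\sqrt\pi/\Gamma(\frac{1-\mu}2)$ and the reflection and duplication formulas,
$$c_\mu\varphi_\mu(0)^2=\frac{\Gamma(\frac{\mu+1}2)}{\pi\,\Gamma(\frac\mu2+1)}\cos^2\frac{\pi\mu}2.$$
The ratio of gamma functions is asymptotic to $2/\omega$. Adding the same formula for $\mu-1$ gives $|Z(0)|^2\to1/\pi$.

The function $A=e^{-i\omega y}Z$ satisfies $A'=ye^{-2i\omega y}\bar A$. By Gronwall's inequality, $A$ and $A'$ are bounded on compact sets, uniformly in large $\mu$. One integration by parts in $\int_0^yA'$ then gives $A(y)=Z(0)+O(1/\omega)$. Hence
$$hZ=Z(0)he^{i\omega y}+O(1/\omega)\quad\text{in }L^2.$$
The Hilbert transform is bounded on $L^2$, so
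$$\langle h,K_\mu h\rangle=|Z(0)|^2\iint h(y)h(y')\frac{\sin\omega(y-y')}{y-y'}\,dy\,dy'+O(1/\omega).$$
By Plancherel's theorem the double integral tends to $\pi\|h\|^2$. ∎

For real $\mu\notin\mathbb Z$, put $p(\mu)=\#\{j\ge0:\Gamma(\mu+j+1)<0\}$. By (14),
$$\|h\|^2-t\langle h,K_\mu h\rangle=(1-t)\|h\|^2+t\sum_{j\ge0}c_{\mu+j}\langle h,\varphi_{\mu+j}\rangle^2.$$
If $0<t\le1$, this is nonnegative whenever $h$ is orthogonal to the $p(\mu)$ functions $\varphi_{\mu+j}$ with $c_{\mu+j}<0$. Lemma 6 gives
$$n_\mu(t)\le p(\mu)\qquad(0<t\le1).\tag{15}$$
For $\mu>-1$ we have $p(\mu)=0$, so $F_\mu(\cdot,t)>0$ on $\mathbb R$. By (2), **$q$ has no real poles when $\nu>0$ and $0<t\le1$.**

## 4. Asymptotics at $t=1$

Let $\Omega=\mathbb C\setminus\{0,-1,\dots\}$. In §§4–5 we take $x=-X$ with $\operatorname{Re}X\to+\infty$ and $|\operatorname{Im}X|\le2$. We write $A\simeq B$ for $A=B(1+O(X^{-2}))$.

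**Proposition 8.** *Let $t=1$. Uniformly for $\nu$ in compact subsets of $\Omega$, we have $F_\nu(x,1)\ne0$ for large $X$, and*
$$\sigma=2\nu X+\frac{\nu^2}X+O(X^{-3}),\quad u\simeq\frac{\Gamma(\nu+1)^2e^{-X^2}}{(2X)^{2\nu+1}},\quad w\simeq\frac{(2X)^{2\nu-1}e^{X^2}}{\Gamma(\nu)^2},\quad q\simeq2X.\tag{16}$$
*Moreover,*
$$Q(y)\simeq(y+X)^\nu e^{-y^2/2}\qquad(|y|\le|X|/2),\tag{17}$$
$$|Q(y)|\le C|X^\nu|e^{-(\operatorname{Re}y)^2/4}\quad(y\in x+\mathbb R_+),\qquad \|R\|_1\le C|X^{4\nu+4}e^{X^2}|.\tag{18}$$

*Proof.* We use the Riemann–Hilbert problem of an integrable operator [7] and the Deift–Zhou method [6]. The local parametrix is confluent hypergeometric, as in [9]. Assume first that $F_\nu(x,1)\ne0$.

**Step 1: constant jumps.** Put $\mathbf f=(f,g)^T$, $\mathbf F=(Q,P)^T$ and
$$Y(y)=I+\int_{x+\mathbb R_+}\frac{\mathbf F(s)\,\bigl(g(s),-f(s)\bigr)}{y-s}\,ds.$$
The vector $\mathbf F=\mathbf f+K_\nu\mathbf F$ is entire in $y$. We have $Y\mathbf f=\mathbf F$, and $Y_+-Y_-=-2\pi i\,\mathbf F\,(g,-f)$ on the ray.

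Define
$$\chi_\mu^\pm(y)=e^{\mp i\pi(\mu+1)/2}\varphi_{-\mu-1}(\mp iy),\qquad \mathbf e^\pm=(\chi^\pm_\nu/c_\nu,\ \chi^\pm_{\nu-1})^T,\qquad \theta_\pm=e^{\pm i\pi\nu}\frac{\sin\pi\nu}\pi.$$
Then $\chi^\pm_\mu=y^{-\mu-1}e^{y^2/2}(1+O(y^{-2}))$ in closed subsectors of $|\arg y\mp\pi/2|<3\pi/4$. By (7), $\mathbf e^\pm$ solves the same trace-free system as $\mathbf f$. The asymptotics therefore give $\det(\mathbf f,\mathbf e^\pm)=1$. The connection formulas for $D_\mu$ read
$$\mathbf e^+-\mathbf e^-=-2\pi i\,\mathbf f,\qquad \varphi_\mu(y)-\frac{\theta_\pm}{c_\mu}\chi_\mu^\pm(y)=e^{\pm i\pi\mu}\varphi_\mu(-y)\quad(\mu=\nu,\nu-1).\tag{19}$$

Set $\Psi=Y\cdot(\mathbf f,\mathbf e^\pm)$ for $\pm\operatorname{Im}(y-x)>0$. On $x+\mathbb R_+$ the jump of $Y$ cancels the jump of $\mathbf e^\pm$, because $(g,-f)\mathbf e^\pm=-1$. On $x+\mathbb R_-$ the second column jumps by $-2\pi i$ times the first. The singularity at $x$ is at most logarithmic. With
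$$z=\frac{y-x}{X},\qquad\zeta=X^2-y^2=X^2z(2-z),$$
we conclude that
$$\Psi=(\text{entire})\cdot\begin{pmatrix}1&-\log z\\0&1\end{pmatrix}.\tag{20}$$
We use (20) to place the cut on $z<0$.

Let $S=I$ for $|\arg z|<\pi/3$, and $S=\begin{pmatrix}1&0\\-\theta_\pm&1\end{pmatrix}$ for $\pi/3<\pm\arg z<\pi$. Write $\sigma_3=\operatorname{diag}(1,-1)$. By (19), in all directions as $y\to\infty$,
$$\Psi S=\Bigl(I+\frac{\Psi_1}y+O(y^{-2})\Bigr)y^{\nu\sigma_3}e^{-y^2\sigma_3/2},\qquad\Psi_1=\begin{pmatrix}v&u\\w&-v\end{pmatrix}.\tag{21}$$
The jump matrix of $\Psi S$ on $z<0$ is $\begin{pmatrix}e^{2\pi i\nu}&-2\pi i\\0&e^{-2\pi i\nu}\end{pmatrix}$.

**Step 2: the local model.** Let $\mathsf M_\mu(\zeta)=M(\mu,1,\zeta)$ and $\mathsf U_\mu(\zeta)=U(\mu,1,\zeta)$ be Kummer's functions, and put
$$\Lambda(\zeta)=e^{-\zeta/2}\begin{pmatrix}\Gamma(\nu+1)\mathsf M_{\nu+1}&\Gamma(\nu+1)^2\,\mathsf U_{\nu+1}\\ \mathsf M_\nu/\Gamma(\nu)&\mathsf U_\nu\end{pmatrix}.$$
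The function $\mathsf U_\mu+\mathsf M_\mu\log\zeta/\Gamma(\mu)$ is entire. So $\Lambda$ has the form (20), with $\log\zeta$ in place of $\log z$. For $\mu=\nu,\nu-1$,
$$\Gamma(\mu+1)\mathsf M_{\mu+1}(\zeta)-\theta_\pm\Gamma(\mu+1)^2\mathsf U_{\mu+1}(\zeta)=e^{\pm i\pi\mu}e^\zeta\,\mathsf U_{-\mu}(e^{\mp i\pi}\zeta).$$
Also $\mathsf U_\mu=\zeta^{-\mu}(1-\mu^2/\zeta+O(\zeta^{-2}))$ in closed subsectors of $|\arg\zeta|<3\pi/2$. Thus the entire function $\det\Lambda$ tends to $1$, so it equals $1$. The same formulas show that on $|z|=\frac14$,
$$\Lambda S=\Bigl(I+\frac{\Lambda_1}\zeta+O(X^{-4})\Bigr)\zeta^{\nu\sigma_3}e^{\zeta\sigma_3/2},\qquad\Lambda_1=\begin{pmatrix}\nu^2&\Gamma(\nu+1)^2\\\Gamma(\nu)^{-2}&-\nu^2\end{pmatrix}.$$

**Step 3: a small-norm problem.** Put $\gamma=(2X)^\nu e^{X^2/2}$ and
$$N(z)=\begin{cases}\gamma^{\sigma_3}\Psi S\,(2X^2z)^{-\nu\sigma_3}e^{-\zeta\sigma_3/2},&|z|>\frac14,\\[2pt] \gamma^{\sigma_3}\Psi\Lambda^{-1}(1-z/2)^{\nu\sigma_3},&|z|<\frac14.\end{cases}$$
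Then $N$ is holomorphic in the disc and tends to $I$ at infinity.

Outside the disc, its jumps are triangular with unit diagonal. The off-diagonal entry is a bounded multiple of $(2X^2z)^{-2\nu}e^{-\zeta}$ on $\arg z=\pm\pi/3$, and of $(2X^2z)^{2\nu}e^{\zeta}$ on $z<0$. Both are $O(e^{-c|Xz|^2})$, since $|\arg(z(2-z))|\le\pi/3$ in the first case and $z(2-z)<0$ in the second. On the circle,
$$N_{\rm in}^{-1}N_{\rm out}=I+(1-z/2)^{-\nu\sigma_3}\frac{\Lambda_1}{\zeta}(1-z/2)^{\nu\sigma_3}+O(X^{-4}).$$

The jumps are piecewise analytic and differ from $I$ by $O(X^{-2})$ in $L^1\cap L^\infty$. The standard small-norm theorem [6] gives $N=I+O(X^{-2})$ uniformly in $z$. By the first term of the Neumann series and the residue at $z=0$, the coefficient of $1/z$ at infinity is $\Lambda_1/(2X^2)+O(X^{-4})$. Comparison with (21) gives
$$\gamma^{\sigma_3}(\Psi_1-\nu X\sigma_3)\gamma^{-\sigma_3}=\frac{\Lambda_1}{2X}+O(X^{-3}).$$
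This proves the formulas for $\sigma=2v$, $u$ and $w$. The first column of $\Psi$ at $z=0$ gives $b\simeq\gamma/\Gamma(\nu)$. Hence $q=b^2/w\simeq2X$.

These estimates hold with uniform constants off the discrete zero set of $F_\nu(\cdot,1)$. Near a zero, $\sigma$ would be unbounded. So there are no zeros for large $X$.

**Step 4: the first column.** For $|z|>\frac14$ and $|\arg z|<\pi/3$,
$$\gamma^{\sigma_3}\mathbf F=(2X^2z)^\nu e^{\zeta/2}\,N\,(1,0)^T.\tag{22}$$
This gives (17). We claim that, within distance $1$ of $x+\mathbb R_+$,
$$|\gamma^{\sigma_3}\mathbf F(y)|\le C|X^{2\nu}e^{X^2/2}|\,e^{-(\operatorname{Re}y)^2/4}.\tag{23}$$
For $|z|>\frac14$ this follows from (22). For $|z|\le\frac14$, the first column of $\Lambda$ is $O((1+|\zeta|)^Ce^{|\operatorname{Re}\zeta|/2})$. There $\operatorname{Re}\zeta\ge-C|X|$, so this column is $O(e^{C|X|}|e^{\zeta/2}|)$. Since also $|\operatorname{Re}y|\ge|X|/2$, (23) follows.

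The first bound in (18) is immediate from (23). By Cauchy's estimates, $[\gamma Q]$ and $[P/\gamma]$ are $O(|X^{2\nu+2}e^{X^2/2}|)$. The second bound now follows from (10) and Lemma 4. ∎

**Proof of (6) for $\nu\in\Omega$.** We use an action identity of the kind developed by Its and Prokhorov [10]. Let a dot denote $\partial_\nu$ at $t=1$. We claim that
$$\partial_\nu\log F_\nu=-r\frac{\dot q}q-\nu\,\partial_\nu\log\frac wk+\frac x2\dot\sigma+\frac12\dot r.\tag{24}$$
By (11) and (13), the $x$-derivatives of the four terms on the right are
$$-\nu\dot q-\frac{2r^2\dot q}{q^2}+\frac{4r\dot r}q,\qquad \nu\dot q,\qquad\frac{\dot\sigma}2-x\dot r,\qquad\frac{\dot\sigma}2+x\dot r-\frac{4r\dot r}q+\frac{2r^2\dot q}{q^2}.$$
Their sum is $\dot\sigma$, which is the $x$-derivative of the left side. As $x\to+\infty$, we have $\dot q/q=O(\log x)$, while $r$, $\sigma$, $\log(w/k)$ and $\log F_\nu$ are $O(x^Ce^{-x^2})$, locally uniformly in $\nu$. So both sides tend to $0$, and (24) holds as an identity of meromorphic functions.

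By (12) and (16),
$$r=\nu+O(X^{-2}),\qquad \frac wk\simeq\frac{\sqrt\pi\,2^\nu X^{2\nu-1}e^{X^2}}{\Gamma(\nu)}.$$
Cauchy's estimates let us differentiate these formulas and (16) in $\nu$. With $\psi=\Gamma'/\Gamma$, (24) becomes
$$\partial_\nu\log F_\nu=-X^2-\nu\log(2X^2)+\nu\psi(\nu)-\nu+\tfrac12+O(X^{-2}).$$
Since $\partial_\nu\log G(1+\nu)=\frac12\log2\pi+\frac12-\nu+\nu\psi(\nu)$, this says that $\partial_\nu\log(F_\nu/E^1_\nu)=O(X^{-2})$. At $\nu=1$ we have $F_1(-X,1)=\frac12\operatorname{erfc}X\simeq E_1^1$. Integrating along a path in $\Omega$ from $1$ to $\nu$ proves (6). ∎

## 5. Proof of Theorem 2

By (6) we may assume $t\ne\epsilon$. In this section $Q_\mu$, $R_\mu$ and $u_\mu$ are always taken at $t=1$.

**Step 1: reduction to finite rank.** For every $J$ we can write
$$F_\nu(x,t)=F_\nu(x,\epsilon)\det(I+A_J+B_J),\qquad A_J=\sum_{j<J}d_j\,h_j\otimes h_j.$$

For $\epsilon=1$, use $I-tK_\nu=(I-K_\nu)(I+(1-t)R_\nu)$ and iterate the last identity in (9). With $\mu=\nu-1-j$, this gives
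$$h_j=X^{-\mu}Q_\mu,\qquad d_j=(1-t)X^{2\mu}/u_\mu,\qquad B_J=(1-t)R_{\nu-J}.$$

For $\epsilon=0$, iterate (8). With $\mu=\nu+j$ and $\ell_\mu=\sqrt\pi\,2^{-\mu}X^{-\mu-1}e^{X^2/2}/\Gamma(-\mu)$, this gives
$$h_j=\varphi_\mu/\ell_\mu,\qquad d_j=tc_\mu\ell_\mu^2,\qquad B_J=-tK_{\nu+J}.$$
By (19), $\varphi_\mu(y)\simeq\ell_\mu(-y/X)^{-\mu-1}e^{(y^2-X^2)/2}$ for $|y+X|\le|X|/2$. On the rest of the ray, $\varphi_\mu/\ell_\mu$ is exponentially small in $|X|^2$ and decays like a Gaussian at $+\infty$. In particular $[\varphi_\mu]=O(|X^2\ell_\mu|)$.

In both cases, (3), Proposition 8 and Lemma 4 give
$$\|h_j\|=O(1),\quad d_j=O(|X|^{C_0-2j}),\quad \frac{d_{j+1}}{d_j}=O(X^{-2}),\quad\|B_J\|_1=O(|X|^{C_0-2J}).\tag{25}$$
The implied constants may depend on $j$ and $J$, but $C_0$ depends only on $\nu$ and $M$.

For trace class operators, the Seiler–Simon inequality [15] gives
$$|\det(I+A+B)|\le\det(I+|A+B|)\le\det(I+|A|)\det(I+|B|).$$
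Hence, for $|\tau|\,\|B_J\|_1\le1$,
$$|\det(I+A_J+\tau B_J)|\le e\prod_{j<J}\bigl(1+|d_j|\|h_j\|^2\bigr)=O(|X|^{C_1}),$$
where $C_1=\sum_{j\ge0}\max(C_0-2j,0)$ does not depend on $J$. By the Schwarz lemma in $\tau$, dropping $B_J$ changes the determinant by $O(|X|^{C_1+C_0-2J})$. Take $J$ so large that this is $O(X^{-2})$. Then
$$\frac{F_\nu(x,t)}{F_\nu(x,\epsilon)}=\sum_{T\subset\{0,\dots,J-1\}}\mathcal G_T\prod_{j\in T}d_j+O(X^{-2}),\qquad\mathcal G_T=\det\bigl(\langle h_i,h_j\rangle\bigr)_{i,j\in T}.\tag{26}$$

**Step 2: the Gram determinants.** Put
$$(s,\beta,V)=\begin{cases}(y/X,\ \nu-1,\ y^2),&\epsilon=1,\\(-1-y/X,\ -\nu-1,\ X^2-y^2),&\epsilon=0.\end{cases}$$
In both cases
$$h_j=\bigl((1+s)^{\beta-j}+O(X^{-2})\bigr)e^{-V/2}\qquad(|s|\le\tfrac12),$$
with a holomorphic error term. The part of the ray where $|s|>\frac14$ contributes $O(e^{-c|X|^2})$ to $\|h_j\|$, and can be discarded.

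Let $|T|=m$. Andréief's identity gives
$$\mathcal G_T=\frac1{m!}\int\det\bigl(h_j(y_i)\bigr)^2\,dy_1\cdots dy_m.$$
Let $\Delta$ be the Vandermonde determinant, and write
$$\det(h_j(y_i))=\Delta(s_1,\dots,s_m)\,H_T(s_1,\dots,s_m)\prod_ie^{-V(y_i)/2}.$$
The function $H_T$ is a determinant of divided differences. It is therefore holomorphic and bounded on $\max|s_i|\le\frac13$, uniformly in $X$. For $T=\{0,\dots,m-1\}$, the Vandermonde formula gives $H_T(0)^2\simeq1$.

Expand $H_T^2$ at $0$.

* If $\epsilon=1$, extend the integrals of the constant and linear terms to the whole horizontal line, and shift them to $\mathbb R$. The linear term integrates to zero by parity. The remainder in $H_T^2$ is $O(\sum|y_i|^2/|X|^2)$.
* If $\epsilon=0$, put $y=x+\lambda$. Then $s=-\lambda/X$ and $e^{-V}=e^{-2X\lambda}(1+O(\lambda^2e^{|X|\lambda/4}))$. The integral is on the scale $\lambda\asymp1/|X|$, so both $s$ and $\lambda^2$ contribute relative errors $O(X^{-2})$.

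The classical Hermite and Laguerre integrals are
$$\frac1{m!}\int_{\mathbb R^m}\Delta^2e^{-\sum y_i^2}=\prod_{j<m}\frac{\sqrt\pi\,j!}{2^j},\qquad\frac1{m!}\int_{\mathbb R_+^m}\Delta^2e^{-2X\sum\lambda_i}=\prod_{j<m}\frac{(j!)^2}{(2X)^{2j+1}}.$$
We obtain
$$\mathcal G_T=\bigl(H_T(0)^2+O(X^{-2})\bigr)\prod_{j<m}\omega_j,\qquad\omega_j=\begin{cases}\sqrt\pi\,j!\,(2X^2)^{-j},&\epsilon=1,\\(j!)^2(2X)^{-1}(2X^2)^{-2j},&\epsilon=0.\end{cases}$$

**Step 3: conclusion.** Substitution shows that $d_j\omega_j\simeq\eta_j:=\eta_j^\epsilon(\nu)$. By (25), the set $\{0,\dots,m-1\}$ dominates every other set of size $m$ by a factor of order at least $|X|^2$. So the terms of size $m$ in (26) sum to $\eta_0\cdots\eta_{m-1}(1+O(X^{-2}))$. The $m$-th elementary symmetric function of $\eta_0,\dots,\eta_{J-1}$ has the same asymptotics, since $\eta_{j+1}/\eta_j=O(X^{-6})$. Together with (6), this proves (4) for $|\operatorname{Im}X|\le2$.

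Now apply (4) to $\mu=\nu$ and $\mu=\nu-1$, with $M+1$ in place of $M$. Suppose that the denominators in (5) are bounded away from zero at $X$. On a disc of radius $c/|X|$ about $X$, each $\eta_j^\epsilon(\mu)$ changes by a factor $1+O(c)$. For small fixed $c$ we therefore have
$$F_\mu\simeq E_\mu^\epsilon\prod_{j<J}\bigl(1+\eta_j^\epsilon(\mu)\bigr)$$
throughout the disc. Cauchy's estimate gives
$$\partial_x\log F_\mu=2\epsilon\mu X-2X\sum_{j<J}\frac{\eta_j^\epsilon(\mu)}{1+\eta_j^\epsilon(\mu)}+O(X^{-1}).$$
Subtracting the two formulas and using (2) proves (5). ∎

## 6. Proofs of Theorem 1 and Corollary 3

### Locating the zeros of $F_\mu$

Fix real $\mu\notin\mathbb Z$, $\epsilon\in\{0,1\}$ and $j_0\ge0$. Let $t\neq\epsilon$ be real and close to $\epsilon$. Write $\eta_j=\eta_j^\epsilon(\mu)$. Each $\eta_j$ has constant sign for $X>0$. Let $X_j$ be the large positive root of $|\eta_j|=1$, which tends to $\infty$ as $t\to\epsilon$.

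**Lemma 9.** *There is a constant $X_*$ such that the following holds for $t$ close to $\epsilon$. For each $j\le j_0$ with $\eta_j<0$, the function $X\mapsto F_\mu(-X,t)$ has one real zero at $X_j+O(X_j^{-3})$. It has no other zeros in $[X_*,X_{j_0}+1/X_{j_0}]$.*

*Proof.* On this interval $\eta_{j_0}$ is bounded. So (3) holds on it, and on the discs used below, with a fixed $M$. Apply (4) with $J>j_0$ and $X_*$ large.

Consecutive $|\eta_j|$ differ by a factor of order $X^6$. Hence at most one lies in $[\frac12,2]$. If none does, (4) shows that $F_\mu\ne0$. If $|\eta_j|$ does, then
$$F_\mu=E_\mu^\epsilon\prod_{i\ne j}(1+\eta_i)\cdot\bigl(1+\eta_j+O(X^{-2})\bigr).$$
A real zero therefore requires $\eta_j<0$ and $X=X_j+O(X_j^{-3})$.

Conversely, suppose that $\eta_j<0$. On the disc $|X-X_j|\le1/(4X_j)$ we have $\eta_j\simeq-e^{2X_j(X-X_j)}$. Rouché's theorem gives exactly one zero in this disc. It is real by conjugation symmetry. ∎

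### Counting poles

Take $\epsilon=0$ and small $t>0$. Then $\eta_j^0(\mu)<0$ exactly when $\Gamma(\mu+j+1)<0$. Lemma 9 gives $n_\mu(t)\ge p(\mu)$. By Lemma 6 this persists for all $t>0$. With (15) we obtain
$$n_\mu(t)=p(\mu)\qquad(0<t\le1).\tag{27}$$

Let $-n<\nu<-n+1$ with $n\ge1$. Then $p(\nu)=\lfloor n/2\rfloor$ and $p(\nu-1)=\lceil n/2\rceil$. By Proposition 5, $q$ has exactly $n$ real poles.

The zeros of $q$ are double, so $q$ changes sign only at its poles. Hence the residues alternate. The rightmost residue is $\operatorname{sgn}\kappa=(-1)^n$, so the leftmost is $-1$. This proves Theorem 1(b).

The absence of poles in (a) was proved in §3. For $\nu\in\mathbb N$, (8) shows that $K_\nu$ is the projection onto the first $\nu$ Hermite functions. Its nonzero eigenvalues on $L^2(x,\infty)$ lie in $(0,1)$ and tend to $1$ as $x\to-\infty$. So in this case $q$ is pole-free exactly when $t\le1$. All remaining parameters fall under (III). This proves the last sentence of Theorem 1.

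### Counting zeros

Fix $0<t\le1$. For noninteger $\mu>-1$, let $m_\mu$ be the number of real zeros of $a_\mu$. By (9), $q=w_\nu a_{\nu-1}^2$, and $w_\nu>0$ when $\nu>0$. So we must find $m_{\nu-1}$. We use (11)–(13) with index $\mu$. The functions $a,b,u,w,\sigma$ are smooth on $\mathbb R$, because $F_\mu>0$.

*The case $-1<\mu<0$.* Here $k<0$. By (9) and (27), $u>0$, and $w$ has exactly one zero $x_0$. It is negative to the right of $x_0$ and positive to the left.

On $[x_0,\infty)$, (12) gives $r'\ge0$. Also $r<0$ for large $x$. So $r<0$ on this interval. Then $\sigma'=-2r>0$ and $\sigma(+\infty)=0$ give $\sigma<0$ there. At $x_0$ we have $\sigma=2ub^2-2x_0r<0$, which forces $x_0<0$.

For $x\le x_0$,
$$(\sigma/x)'=-\frac{2ub^2+2wa^2}{x^2}\le0.$$
So $\sigma/x\ge\sigma(x_0)/x_0>0$, and thus $\sigma<0$. Then $2xr=2ub^2+2wa^2-\sigma>0$. Hence $r=ab$ never vanishes on $\mathbb R$, and $m_\mu=0$.

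*The case $\mu>0$.* Now $u,w>0$. By (9), $b$ has $m_{\mu-1}$ real zeros, which is finite by induction. The linear system in (11) shows that $a$ and $b$ have no common zero. By (12), $r'>0$ at zeros of $a$, and $r'<0$ at zeros of $b$.

Since $r>0$ near $+\infty$, the zeros of $r$, read from the right, belong alternately to $a,b,a,b,\dots$. Therefore $m_\mu=m_{\mu-1}$ if $r>0$ near $-\infty$, and $m_\mu=m_{\mu-1}+1$ if $r<0$ there.

If $t=1$, then $r\to\mu>0$ by (12) and (16). So every $m_\mu$ is zero, and $q>0$.

If $t<1$, suppose that $r>0$ near $-\infty$. Then $0<r=\mu-2uw<\mu$. By (I) and (13),
$$q_\mu'=q_\mu^2+2xq_\mu-4r\sim-\tfrac89x^2,$$
which contradicts $q_\mu\sim-\frac23x$. Thus $m_\mu=m_{\mu-1}+1$, and $m_{\nu-1}=\lfloor\nu\rfloor$. Theorem 1 is proved. ∎

### Proof of Corollary 3

For $\mu=\nu$ and $\mu=\nu-1$, the function $F_\mu(\cdot,\epsilon)$ is positive and tends to $1$ at $+\infty$. As $t\to\epsilon$, $F_\mu(\cdot,t)$ converges to it uniformly on $[-X_*,\infty)$, and so has no zeros there. On the stated side of $\epsilon$, every $\eta_j^\epsilon(\mu)$ is negative. Lemma 9 and Proposition 5 now locate the poles.

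Since $\eta_0^1(\nu-1)/\eta_0^1(\nu)=O(X^{-4})$, the largest pole as $t\downarrow1$ comes from $\eta_0^1(\nu)=-1$. Taking logarithms in this equation gives the formula for $x_*^2$. ∎
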